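\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[ruled]{algorithm2e}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}
\newtheorem{asmpt}{Assumption}
\newtheorem{claim}{Claim}
\newtheorem{ex}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ma}{\mathcal A}
\newcommand{\mm}{\mathcal M}
\newcommand{\kt}{\mathrm{KT}}
\newcommand{\umg}{\mathrm{UMG}}
\newcommand{\back}{\mathrm{back}}
\newcommand{\fas}{\mathrm{fas}}
\newcommand{\alg}{\mathrm{Alg}}
\newcommand{\kr}{\textsc{Kemeny Ranking}}
\newcommand{\sr}{\textsc{Slater Ranking}}

\title{A Short Proof of the Smoothed Hardness of\\ Kemeny and Slater Rankings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{XZ21} proved that, for a broad class of preference models, Kemeny rankings cannot be computed in smoothed polynomial time unless NP $=$ RP. Their proof assembles a hard instance from cycle and co-cycle gadgets and relies on the hardness of feedback arc set in Eulerian digraphs.

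We give a short proof of the same theorem, directly from the ordinary feedback arc set problem. Each vote is a sample from the model, relabeled uniformly at random and then modified by at most one exchange of two labels. One symmetry argument determines its expected pairwise margins. The same construction proves the smoothed hardness of Slater rankings without the additional co-cycle condition that Xia and Zheng assumed.
\end{abstract}

\section{Introduction}

Finding a consensus ranking under the Kemeny rule or the Slater rule is NP-hard \citep{BTT89,Alon06,Conitzer06}. The profiles used to prove this are carefully designed, so one may ask whether the hardness survives when votes are noisy. Smoothed analysis \citep{ST04}, which \citet{BHR20} and \citet{Xia20} brought to social choice, makes this question precise.

\citet{XZ21} showed that the hardness does survive, for every neutral, efficiently samplable model in which some distribution has an inverse-polynomial bias around a 3-cycle. The main obstacle is that such a distribution may have arbitrary margins on all other pairs of alternatives. Their proof cancels these margins explicitly, with several layers of gadgets. This leads to the following question.

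\begin{center}
\emph{Can the unwanted margins be removed by symmetry alone?}
\end{center}

\noindent\textbf{Our Model.}
We work in the model of \citet{XZ21}, with their assumptions. For $m$ alternatives and $n$ agents, an adversary assigns to each agent a distribution from a set $\Pi_m$, and the votes are drawn independently. An algorithm must have polynomial expected runtime for every assignment.

\vspace{2mm}\noindent\textbf{Our Contributions.}
We answer the question with a new proof of their main theorem (Theorem~\ref{thm:kemeny}). A uniformly relabeled vote has expected margin zero on every pair. We exchange two labels when the biased 3-cycle lands the wrong way around a triangle of the input instance. By rotational symmetry, the exchange affects the expected margins only on that triangle.

The proof needs no co-cycle gadgets, no decomposition of a graph into cycles, and no fractional profiles or rounding. The reduction never computes a margin of the model. The only hardness result it uses is the NP-completeness of feedback arc set \citep{Karp72}.

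The construction also gives a stronger result for Slater (Theorem~\ref{thm:slater}). Xia and Zheng required a further condition on the model and observed that it could be dropped if feedback arc set is NP-hard on Eulerian tournaments. We drop it without settling that question.

\vspace{2mm}\noindent\textbf{Related Work and Discussions.}
The closest work is \citet{XZ21}, whose proof is the only previous one we know. We keep its outline: relabel one distribution, draw many votes, run the algorithm with a time limit, and verify the output. Averaging over the rotations of a triple also appears in their first gadget. What is new here is the random vote of Step~1, which replaces the gadget construction. \citet{XZ22} later studied score decision problems for Kemeny and other rules in a semi-random setting. We do not treat those problems.

Several other ideas are borrowed. Adding one vertex to balance a digraph, and then moving that vertex to the front, is the idea behind the hardness proof for Eulerian feedback arc set by \citet{PP15}. When it is written in terms of triangles, it becomes the short Claim~\ref{claim:rotate}, so we do not need their theorem. The triangle constraints are those of the cyclic ordering problem \citep{GM77}. Building a majority graph from votes that cancel except in one place goes back to \citet{McGarvey53}, and the role of cycles in the hardness of aggregation is studied by \citet{Zwicker18}. The blow-up in Theorem~\ref{thm:slater} is a standard device \citep{ACN08,Alon06,Conitzer06}, and the averaging argument we use for it is also sketched by \citet{Peters26}. The recent hardness results for three voters \citep{Peters26,Madarasi26} concern the worst case and are not used here.

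\section{Preliminaries}

\noindent\textbf{Basics of Voting.}
Let $\ma_m=\{a_1,\ldots,a_m\}$, where $m\ge3$. A \emph{ranking} is a linear order on $\ma_m$, and a \emph{profile} is a list of $n$ rankings, called votes. For a ranking $R$, set $w_R(a,b)=1$ and $w_R(b,a)=-1$ whenever $a\succ_R b$. The \emph{margins} of a profile $P$ and of a distribution $\pi$ over rankings are $w_P=\sum_{W\in P}w_W$ and $w_\pi=\E_{V\sim\pi}\,w_V$. For antisymmetric functions $f,g$ on pairs, write
\[
f\cdot g=\sum_{i<j}f(a_i,a_j)\,g(a_i,a_j),\qquad \|f\|_1=\sum_{i<j}|f(a_i,a_j)|.
\]
The \emph{3-cycle} $C_{xyz}$ is the antisymmetric function that equals $1$ on $(x,y)$, $(y,z)$, $(z,x)$ and vanishes on pairs not contained in $\{x,y,z\}$. Thus $f\cdot C_{xyz}=f(x,y)+f(y,z)+f(z,x)$.

Digraphs have no loops or repeated arcs. For a digraph $G$ and a ranking $R$ of a set containing its vertices, $\back_G(R)$ counts the arcs $u\to v$ with $v\succ_R u$. Its minimum over $R$, denoted by $\fas(G)$, is the least number of arcs whose deletion makes $G$ acyclic. The problem FAS asks, given $(G,t)$, whether $\fas(G)\le t$. It is NP-complete \citep{Karp72}, and it remains so when $G$ is a tournament \citep{Alon06,Conitzer06}.

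Let $\kt(R,W)$ count the pairs on which $R$ and $W$ disagree. The \emph{majority graph} $\umg(P)$ has an arc $a\to b$ whenever $w_P(a,b)>0$.

\begin{dfn}[\bf \kr{} and \sr{}]
The input is a profile $P$. \kr{} asks for a ranking $R$ minimizing $\sum_{W\in P}\kt(R,W)$. \sr{} asks for a ranking $R$ minimizing $\back_{\umg(P)}(R)$.
\end{dfn}

Since $w_R\cdot w_W=\binom m2-2\,\kt(R,W)$, the Kemeny rankings are exactly the maximizers of $w_R\cdot w_P$.

\begin{dfn}[\bf Smoothed poly-time]
A series of single-agent preference models $\vec\mm$ specifies, for each $m\ge3$, a set $\Pi_m$ of distributions over rankings of $\ma_m$. An algorithm is \emph{smoothed poly-time} w.r.t.\ $\vec\mm$ if there is a polynomial $T$ such that, for all $m,n$ and all $\pi_1,\ldots,\pi_n\in\Pi_m$, its expected runtime on independent votes drawn from $\pi_1,\ldots,\pi_n$ is at most $T(m,n)$.
\end{dfn}

For a permutation $\sigma$ of $\ma_m$, the ranking $\sigma(V)$ is obtained from $V$ by renaming each $a$ as $\sigma(a)$. We write $\sigma(\pi)$ for the distribution of $\sigma(V)$ when $V\sim\pi$.

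\section{Smoothed Hardness of Kemeny and Slater}

The following is Assumption~1 of \citet{XZ21}, in our notation.

\begin{asmpt}\label{asmpt}
The series $\vec\mm$ has three properties.

(i) \emph{P-samplability:} its distributions can be sampled in polynomial time.

(ii) \emph{Neutrality:} if $\pi\in\Pi_m$, then $\sigma(\pi)\in\Pi_m$ for every permutation $\sigma$.

(iii) There are constants $k\ge0$ and $A>0$ such that, for every $m\ge 3$, some $\pi_{3c}\in\Pi_m$ and some 3-cycle $C$ satisfy $w_{\pi_{3c}}\cdot C>A/m^k$.
\end{asmpt}

As the original reduction also requires, sampling is understood to be uniform in $m$: one algorithm, given $m$, samples $\pi_{3c}$ in time polynomial in $m$. We take $C=C_{a_1a_2a_3}$. (If the location of $C$ is not given, try every ordered triple. This is harmless because our reductions never accept a NO instance.) After increasing $k$, we may assume that $k$ is an integer and that
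\[
\alpha:=w_{\pi_{3c}}\cdot C_{a_1a_2a_3}>m^{-k}.
\]

\begin{thm}[\bf Smoothed Hardness of \kr{}; \citealp{XZ21}]\label{thm:kemeny}
Let $\vec\mm$ satisfy Assumption~\ref{asmpt}. If \kr{} has a smoothed poly-time algorithm w.r.t.\ $\vec\mm$, then \textup{NP} $=$ \textup{RP}.
\end{thm}

\begin{proof}
Let $\alg$ be such an algorithm, with runtime bound $T$. It suffices to show that FAS is in RP. Let $(G,t)$ be an instance with $e$ arcs and $m-1\ge2$ vertices. Identify the vertices with $\ma_m\setminus\{z\}$, where $z$ is one extra alternative.

In Step~1 we define a random vote whose expected margins form a sum of triangles, one for each arc of $G$. In Step~2 we show that agreeing with these triangles amounts to solving FAS on $G$. In Step~3 we run $\alg$ on independent copies of the vote.

\medskip\noindent\textbf{Step 1. Construct one random vote.}
Draw $V\sim\pi_{3c}$ and, independently, a uniformly random permutation $\sigma$ of $\ma_m$. Let $U=\sigma(V)$. Say that an arc $u\to v$ of $G$ is \emph{triggered} if
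\[
(\sigma(a_1),\sigma(a_2),\sigma(a_3))\in\{(z,v,u),\ (v,u,z),\ (u,z,v)\}.
\]
At most one arc is triggered. If $u\to v$ is triggered, let $W$ be $U$ with $u$ and $v$ exchanged. If no arc is triggered, let $W=U$.

\begin{claim}\label{claim:vote}
$\displaystyle \E\,w_W=\varepsilon\sum_{u\to v\text{ in }G}C_{zuv}$, where $\displaystyle\varepsilon=\frac{2\alpha}{m(m-1)(m-2)}$.
\end{claim}

\begin{proof}
The ranking $U$ is uniformly distributed, so $\E\,w_U=0$. Each arc is triggered with probability $\frac{3}{m(m-1)(m-2)}$. It is therefore enough to show that, given that $u\to v$ is triggered, $w_W-w_U$ has expectation $\frac{2\alpha}{3}C_{zuv}$.

Condition on this event, and let $f$ be the conditional expectation of $w_U$. The relabeling $z\mapsto v\mapsto u\mapsto z$ preserves the conditional distribution of $\sigma$, and hence that of $U$. So
\[
f(z,v)=f(v,u)=f(u,z),\qquad f(u,y)=f(v,y)\quad\text{for all }y\notin\{z,u,v\}.
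\]
The first three numbers sum to $\alpha$, because $w_U\cdot C_{zvu}=w_V\cdot C_{a_1a_2a_3}$ on this event and $V$ is independent of $\sigma$. Thus, inside $\{z,u,v\}$, exchanging $u$ and $v$ changes $f$ from $-\frac\alpha3C_{zuv}$ to $\frac\alpha3C_{zuv}$. By the last equality in the display, it leaves $f$ unchanged on all other pairs.
\end{proof}

\noindent\textbf{Step 2. Read a ranking starting from $z$.}
Given a ranking $R$, move its top alternative to the bottom repeatedly until $z$ is on top. Call the result $R^z$. Every ranking of the vertices of $G$ is induced by some $R^z$, so $\min_R\back_G(R^z)=\fas(G)$.

\begin{claim}\label{claim:rotate}
For every ranking $R$, we have $w_R\cdot\E\,w_W=\varepsilon\,\big(e-2\,\back_G(R^z)\big)$.
\end{claim}

\begin{proof}
If a 3-cycle passes through the top or the bottom alternative, its two arcs at that alternative contribute $+1$ and $-1$ to its product with $w_R$. Moving the top alternative to the bottom therefore preserves $w_R\cdot C_{zuv}$. Hence $w_R\cdot C_{zuv}=w_{R^z}\cdot C_{zuv}=w_{R^z}(u,v)$. Sum over the arcs of $G$ and apply Claim~\ref{claim:vote}.
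\end{proof}

\noindent\textbf{Step 3. Use $\alg$ to solve FAS.}
Algorithm~\ref{alg:fas} runs in polynomial time and never accepts a NO instance. We bound its two ways of failing on a YES instance.

\begin{algorithm}[ht]
\DontPrintSemicolon
Draw a profile $P$ of $n=4m^{2k+10}$ independent copies of $W$.\;
Run $\alg$ on $P$ for at most $8\,T(m,n)$ steps.\;
Accept if it returns a ranking $R$ with $\back_G(R^z)\le t$, and reject otherwise.\;
\caption{Randomized algorithm for an FAS instance $(G,t)$.}\label{alg:fas}
\end{algorithm}

First, the time limit may be exceeded. Each vote is a relabeling of its sample $V$ by a permutation that depends only on $\sigma$ and $G$. Given the $n$ choices of $\sigma$, the votes are therefore independent, and their distributions lie in $\Pi_m$ by neutrality. So the expected runtime of $\alg$ is at most $T(m,n)$. By Markov's inequality, the limit is exceeded with probability at most $1/8$.

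Second, the margins may be far from their expectations. Let $X=w_P/n-\E\,w_W$. Each coordinate of $X$ has mean zero and variance at most $1/n$, so its expected absolute value is at most $1/\sqrt n$. Since $\varepsilon>2m^{-k-3}$, Markov's inequality gives
\begin{equation}\label{eq:conc}
\Pr\big(\|X\|_1\ge\varepsilon\big)\le\frac{m^2/2}{\varepsilon\sqrt n}<\frac18 .
\end{equation}

Suppose that $\|X\|_1<\varepsilon$. By Claim~\ref{claim:rotate}, for every $R$, the number $w_R\cdot w_P/n$ differs from $\varepsilon(e-2\,\back_G(R^z))$ by less than $\varepsilon$. Each additional backward arc lowers the latter by $2\varepsilon$. Hence every Kemeny ranking $R$ of $P$ satisfies $\back_G(R^z)=\fas(G)$. A YES instance is thus accepted with probability at least $3/4$.

To use only fair coins, choose each $\sigma$ by reducing a random $\lceil\log_2(8n\cdot m!)\rceil$-bit integer modulo $m!$. This changes the distribution of $P$ by at most $1/8$ in total variation, so the acceptance probability is still at least $5/8$.
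\end{proof}

For \sr{}, \citet{XZ21} assume in addition their condition (iv): there are constants $k^*\ge0$ and $B>0$ such that, for every $m\ge3$, some $\pi\in\Pi_m$ and some alternative $a$ satisfy $\sum_{b\ne a}w_\pi(a,b)>B/m^{k^*}$. This condition is unnecessary.

\begin{thm}[\bf Smoothed Hardness of \sr{}]\label{thm:slater}
Let $\vec\mm$ satisfy Assumption~\ref{asmpt}. If \sr{} has a smoothed poly-time algorithm w.r.t.\ $\vec\mm$, then \textup{NP} $=$ \textup{RP}.
\end{thm}

\begin{proof}
Let $(H,t)$ be an FAS instance in which $H$ is a tournament on $h\ge2$ vertices, and let $s=h+1$. Form a tournament $G$ by replacing each vertex of $H$ with a block of $s$ vertices. Each block is transitive, and arcs between blocks follow $H$.

\begin{claim}\label{claim:blowup}
$\fas(G)=s^2\,\fas(H)$.
\end{claim}

\begin{proof}
For the upper bound, list the blocks in an optimal order for $H$, each in its transitive order. For the lower bound, fix any ranking and choose one vertex from each block, uniformly and independently. The chosen vertices span a copy of $H$, so they span at least $\fas(H)$ backward arcs. Each arc between blocks is spanned with probability $s^{-2}$.
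\end{proof}

Run Algorithm~\ref{alg:fas} on $G$ with the algorithm for \sr{}, so that $m=sh+1$. Change only the last line, to accept when the returned ranking $R$ has $\back_G(R)<s^2(t+1)$. By Claim~\ref{claim:blowup}, a NO instance is never accepted.

Since $G$ is a tournament, Claim~\ref{claim:vote} gives $\E\,w_W(u,v)=\varepsilon$ for every arc $u\to v$ of $G$. So when $\|X\|_1<\varepsilon$, deleting $z$ from $\umg(P)$ leaves exactly $G$. The pairs containing $z$ add between $0$ and $sh$ to the Slater score of any ranking. Every Slater ranking $R$ then satisfies
\[
\back_G(R)\le\fas(G)+sh<s^2\big(\fas(H)+1\big).
\]
The bounds on the runtime and the sampling error, including \eqref{eq:conc}, are unchanged. Hence a YES instance is accepted with probability at least $5/8$, and FAS on tournaments is in RP.
\end{proof}

The next example shows that Theorem~\ref{thm:slater} covers models that the earlier result does not.

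\begin{ex}
Let $\pi$ be uniform over the $m$ cyclic shifts of $a_1\succ\cdots\succ a_m$, and let $\Pi_m$ consist of all relabelings of $\pi$. Every shift $R$ has $w_R\cdot C_{a_1a_2a_3}=1$, so Assumption~\ref{asmpt} holds. Under each distribution in $\Pi_m$, every alternative is equally likely to occupy every position. Its margins therefore sum to zero, and condition (iv) fails.
\end{ex}

\section{Summary and Future Work}

A uniformly random relabeling, followed by at most one exchange, turns a small bias around a 3-cycle into an arbitrary feedback arc set instance. This proves the smoothed hardness of Kemeny and Slater under the same assumption. The reduction uses polynomially many voters, far more than the number of alternatives. It would be interesting to know how few voters suffice for a fixed noise model, such as Mallows' model with constant dispersion.

\section*{Broader Impact}

This work is theoretical. It concerns the limits of exact algorithms on noisy votes chosen by an adversary, and it does not imply that the profiles met in practice are hard to aggregate.

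\end{document}
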